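# A short proof of the Alikakos–Fusco theorem on equivariant entire solutions of Δu = ∇W(u)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a multi-well potential invariant under a finite reflection group. Alikakos and Fusco proved that $\Delta u=\nabla W(u)$ has an equivariant entire solution that converges exponentially to the wells. We give an elementary proof of about two pages, which does not need their $Q$-monotonicity hypothesis. We minimize the energy among maps that preserve the chambers of the group, and we test minimality with two competitors. The first solves a linear equation and shows that the minimizer is a solution. The second is a cut-off and gives the exponential estimate directly.

## 1. The theorem

Let $G\subset O(n)$ be a finite group generated by reflections. A *mirror* is the fixed hyperplane of a reflection in $G$, and a *root* is either of its two unit normals. The connected components of the complement of the mirrors are the *chambers*, or fundamental regions. Fix a chamber $F$. Every chamber equals $gF$ for exactly one $g\in G$ [Hu, Ch. 1]. A chamber is the intersection of the half-spaces $\{x\cdot\eta>0\}$, with $\eta$ a root, that contain it. Its closure is the intersection of the corresponding closed half-spaces.

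We assume the first three hypotheses of [AF1].

* **(H1)** $W\in C^2(\mathbb R^n)$ is nonnegative and has exactly $N\ge2$ zeros. At each of them $D^2W$ is positive definite.
* **(H2)** $W(gy)=W(y)$ for all $g\in G$ and $y\in\mathbb R^n$. There is $M>0$ such that $W(sy)\ge W(y)$ whenever $s\ge1$ and $|y|=M$.
* **(H3)** $\overline F$ contains exactly one zero $a$ of $W$.

The zeros of $W$ thus form the orbit $Ga$. Let $G_a$ be the stabilizer of $a$, and define the open cone
$$D=\operatorname{Int}\bigcup_{g\in G_a}g\overline F .$$
A map $u$ is *equivariant* if $u(gx)=gu(x)$ for all $g\in G$.

**Theorem.** *Assume (H1)–(H3). There are constants $k,K>0$ and an equivariant solution $u\in C^2(\mathbb R^n;\mathbb R^n)$ of $\Delta u=\nabla W(u)$ such that:*

1. *$|u(x)-a|\le Ke^{-k\operatorname{dist}(x,\partial D)}$ for all $x\in D$;*
2. *$u(\overline F)\subset\overline F$ and $u(D)\subset D$;*
3. *$u(F)\subset F$, provided no mirror contains all the zeros of $W$.*

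*In particular, $u(\lambda g\xi)\to ga$ as $\lambda\to+\infty$ for every $g\in G$, uniformly for $\xi$ in compact subsets of $D$.*

**Relation to the original statement.** Theorem 1.1 of [AF1] also assumes *$Q$-monotonicity*: $\nabla Q\cdot\nabla W\ge0$ in $D\setminus\{a\}$ for some $Q$ in a class of convex functions that includes $Q(y)=|y-a|$. It asserts conclusion 1, the limits, and $u(F)\subset F$ with no proviso. Its restatement in [A] has conclusion 2 in place of $u(F)\subset F$.

The proviso in conclusion 3 is a necessary correction. Section 4 shows that for every pair $(G,a)$ that violates it, the inclusion $u(F)\subset F$ is false for some potential satisfying all four hypotheses of [AF1]. The proviso holds automatically if $a\in F$. It also holds if $G$ is irreducible, because $Ga$ then spans $\mathbb R^n$. These two cases cover all the examples in [AF1].

## 2. Previous proofs and what is new

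Bronsard, Gui and Schatzman [BGS] treated the symmetry group of the triangle, and Gui and Schatzman [GS] that of the tetrahedron. For recent work on planar triple junctions, see [Ge] and its references.

For general $G$, the proofs known to me all minimize the energy on large balls under the constraint $u(\overline F)\subset\overline F$. They remove this constraint by showing that the parabolic gradient flow preserves it. They differ in how they obtain the exponential estimate, which is the main difficulty.

* Alikakos and Fusco [AF1] use a second, pointwise constraint, coordinates adapted to $Q$, glued radial barriers, and replacement lemmas.
* Alikakos [A] gave a simpler proof without the second constraint. It uses $Q$-monotonicity, a Kato inequality, De Giorgi's oscillation lemma, and the same barriers. Sourdis [S, App. D] gave an alternative to the De Giorgi step under an additional assumption.
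* Fusco [F1] removed $Q$-monotonicity by means of a pointwise estimate for vector minimizers; see also [F2]. Such an estimate also follows from the vector version [AF2] of the Caffarelli–Córdoba density theorem [CC]. The monograph [AFS, Theorems 5.2, 5.3 and 6.1] presents this theory. Here one first proves that $u$ is uniformly close to $a$ far from $\partial D$, and then obtains decay by linear comparison.

Bates, Fusco and Smyrnelis [BFS] extended the last approach to other notions of equivariance and to some degenerate wells. We do not treat those extensions.

Existence under (H1)–(H3) is therefore known. **What is new is the proof**, in which each of the two main steps becomes a short computation.

* The gradient flow is replaced by one linear Dirichlet problem (Step 2). This removes the constraint and the symmetry restriction together.
* The barriers, the density theorem and the pointwise estimate are replaced by one inequality for the local energy, $E(r)\le\theta E(r+1)$ with $\theta<1$ (Step 3). No preliminary smallness of $u-a$ is needed, because $W(y)$ is comparable to $|y-a|^2$ on all of $\overline F\cap\{|y|\le M\}$.

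Several ingredients are borrowed, although we prove all that we use. Positive maps, and the maximum principle for $u\cdot\eta$ in a half-space, come from [AF1]. Step 1 follows [A]. Step 2 is an instance of a known principle for minimization on convex sets; see Moameni [M]. The competitor in Step 3 is the usual one for the $O(r^{n-1})$ energy bound [AFS, Lemma 5.1]. We bound its cost by the *energy* of $u$ in the transition layer, rather than by the *volume* of the layer, and then iterate as in Widman's hole-filling method [W].

Besides the direct method, we use three textbook facts [GT, Chs. 3, 4, 8, 9]. Here $L>0$ is a constant.

* **(E1)** If $\Omega$ is bounded and open and $f\in L^\infty(\Omega)$, then $-\Delta v+Lv=f$ has a unique weak solution $v\in H_0^1(\Omega)$. It is bounded, and $v\ge0$ if $f\ge0$.
* **(E2)** A weak solution of $\Delta u=\nabla W(u)$ in a unit ball with $|u|\le M$ is $C^2$. Its $C^{2,1/2}$ norm on the concentric ball of radius $1/2$ is bounded in terms of $n,M,W$. (Since $\Delta u$ is bounded, $\nabla u$ is bounded in the interior. Then $\nabla W(u)$ is Lipschitz there, and Schauder's estimate applies.)
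* **(E3)** A nonnegative $C^2$ function with $\Delta\zeta\le L\zeta$ in a connected open set is either strictly positive or identically zero.

## 3. Proof of the theorem

### Preliminaries

Call a map $v$, defined on $\mathbb R^n$ or on a ball $B_R=B_R(0)$, *positive* if it is equivariant and, for every root $\eta$,
$$v(x)\cdot\eta\ge0\quad\text{for a.e. }x\text{ with }x\cdot\eta>0 .$$
By the description of the chambers, this sign condition says exactly that $v(x)\in g\overline F$ for a.e. $x\in gF$ and every $g\in G$. An example is the step map
$$A(x)=ga\qquad\text{for }x\in gF .$$
By the definition of $D$, we have $A=ga$ a.e. on $gD$.

We need two inequalities for $W$. First, let $L=\max_{|y|\le M}\|D^2W(y)\|+1$. Then
$$|\nabla W(y)\cdot\eta|\le L\,|y\cdot\eta|\qquad\text{for }|y|\le M\text{ and every root }\eta. \tag{1}$$
Indeed, by symmetry $\nabla W\cdot\eta$ vanishes at the projection of $y$ onto the mirror $\eta^\perp$. This projection has norm at most $M$ and lies at distance $|y\cdot\eta|$ from $y$.

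Second, there is $C_0\ge2$ such that
$$|y-ga|^2+W\big(ga+t(y-ga)\big)\le C_0W(y) \tag{2}$$
for all $g\in G$, $t\in[0,1]$ and $y\in g\overline F$ with $|y|\le M$. By invariance it suffices to check this for $g=I$. By Taylor's formula the left side is at most a constant times $|y-a|^2$. The ratio $W(y)/|y-a|^2$ has a positive lower bound near $a$ by (H1), and on the rest of $\overline F\cap\{|y|\le M\}$ by (H3) and compactness.

All constants below depend only on $n$, $G$, $W$ and $M$.

### Step 1. Minimization

For $R>1$, let $\mathcal P$ be the set of positive maps in $H_0^1(B_R;\mathbb R^n)$. It is closed and convex, and it contains $0$. Put
$$e(v)=\tfrac12|\nabla v|^2+W(v),\qquad J(v)=\int_{B_R}e(v)\,dx\in[0,\infty].$$
The functional $J$ is coercive, and it is weakly lower semicontinuous by Rellich's theorem and Fatou's lemma. So it has a minimizer $u=u_R$ in $\mathcal P$.

The radial retraction of $\mathbb R^n$ onto $\{|y|\le M\}$ is $1$-Lipschitz, and by (H2) it does not increase $W$. Composition with it preserves $\mathcal P$. We may therefore assume $|u|\le M$.

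### Step 2. The minimizer solves the equation

The map $f=Lu-\nabla W(u)$ is bounded and equivariant, and it is positive by (1). Let $v\in H_0^1(B_R;\mathbb R^n)$ be the bounded solution of
$$-\Delta v+Lv=f .$$
By uniqueness, $v$ is equivariant. For each root $\eta$, the function $v\cdot\eta$ is thus odd under reflection in $\eta^\perp$. Hence it belongs to $H_0^1$ of the half-ball $B_R\cap\{x\cdot\eta>0\}$. There $f\cdot\eta\ge0$, so $v\cdot\eta\ge0$ by (E1). This shows that $v\in\mathcal P$.

Let $w=v-u$. For $0\le t\le1$, the maps $u+tw$ lie in $\mathcal P$ and are uniformly bounded. Minimality and the equation for $v$ give
$$
\begin{aligned}
0\le\frac{d}{dt}\Big|_{t=0^+}J(u+tw)
&=\int_{B_R}\big(\nabla u:\nabla w+(Lu-f)\cdot w\big)\,dx\\
&=-\int_{B_R}\big(|\nabla w|^2+L|w|^2\big)\,dx .
\end{aligned}
$$
Therefore $u=v$, which means that $\Delta u=\nabla W(u)$ in $B_R$. By (E2), $u$ is $C^2$ and
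$$|\nabla u|\le C_1\quad\text{in }B_{R-1}. \tag{3}$$
We choose $C_1\ge M+|a|$.

### Step 3. Exponential decay

Fix $x_0\in D$, let $d=\operatorname{dist}(x_0,\partial D)$, and let $R\ge|x_0|+d+1$. We claim that
$$\delta:=|u_R(x_0)-a|\le Ke^{-kd}. \tag{4}$$
Since $\delta\le C_1$, we may assume $d>1$. Put
$$\rho(x)=\operatorname{dist}(x,Gx_0),\qquad E(r)=\int_{\{\rho<r\}}e(u)\,dx .$$
The open set $\{\rho<d\}\subset B_{R-1}$ is the union of the balls $B_d(gx_0)\subset gD$. So, after a change on a null set, $A$ is locally constant on it.

For $0<r<d-1$, define
$$\chi=\min\{1,(r+1-\rho)_+\},\qquad v=(1-\chi)u+\chi A .$$
The cut-off $\chi$ is $G$-invariant, $1$-Lipschitz, and compactly supported in $\{\rho<d\}$. Since $u$ and $A$ are positive, it follows that $v\in\mathcal P$.

On $\{\rho<r\}$ we have $v=A$, so $e(v)=0$. On $\{\rho\ge r+1\}$ we have $v=u$. In the layer between these sets, $\nabla v=(1-\chi)\nabla u+(A-u)\otimes\nabla\chi$. There, (2) with $y=u(x)$ and $t=1-\chi(x)$ gives, almost everywhere,
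$$e(v)\le|\nabla u|^2+|u-A|^2+W(v)\le|\nabla u|^2+C_0W(u)\le C_0\,e(u).$$
The inequality $J(u)\le J(v)$ therefore yields $E(r+1)\le C_0\big(E(r+1)-E(r)\big)$, that is,
$$E(r)\le\Big(1-\frac1{C_0}\Big)E(r+1). \tag{5}$$

Let $m$ be the integer with $d-1\le m<d$. By (3) and $|u|\le M$, we have $E(m)\le Cd^n$. Applying (5) for $r=1,\dots,m-1$, we obtain
$$E(1)\le C'd^ne^{-d/C_0}.$$
By (3), $|u-a|\ge\delta/2$ on the ball about $x_0$ of radius $\delta/(2C_1)<1$. Also $A=a$ a.e. on $B_1(x_0)$. Hence, by (2), for some constant $c>0$,
$$c\,\delta^{n+2}\le\int_{B_1(x_0)}|u-A|^2\,dx\le C_0E(1)\le C_0C'd^ne^{-d/C_0}.$$
This proves (4) with $k=1/((n+3)C_0)$ and a suitable $K$.

### Step 4. Passage to the limit

By (E2) and the Arzelà–Ascoli theorem, $u_R$ converges in $C^2_{\rm loc}(\mathbb R^n)$ along a sequence $R\to\infty$. The limit $u$ is a positive entire solution with $|u|\le M$. In particular it is equivariant, and $u(\overline F)\subset\overline F$ by continuity.

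Estimate (4) gives conclusion 1. Since $D$ is a cone, for $\xi\in D$ and $\lambda>0$ we get
$$|u(\lambda g\xi)-ga|=|u(\lambda\xi)-a|\le Ke^{-k\lambda\operatorname{dist}(\xi,\partial D)}, \tag{6}$$
which gives the stated limits.

It remains to prove the two open inclusions. Let $\eta$ be a root and $\zeta=u\cdot\eta$. In the half-space $\{x\cdot\eta>0\}$ we have $\zeta\ge0$, and $\Delta\zeta\le L\zeta$ by (1). If $\zeta$ vanishes identically there, then it vanishes on $\mathbb R^n$ by oddness, and (6) gives $Ga\subset\eta^\perp$. So (E3) shows:
$$\text{if }Ga\not\subset\eta^\perp,\text{ then $u$ maps the open half-space }\{x\cdot\eta>0\}\text{ into itself.} \tag{7}$$
Under the proviso of conclusion 3, this applies to every root, and so $u(F)\subset F$.

Statement (7) also gives $u(D)\subset D$, because $D$ coincides with
$$D'=\{x:\ x\cdot\eta>0\text{ for every root }\eta\text{ with }a\cdot\eta>0\}.$$
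To see this, note that
$$g\in G_a\iff a\in g\overline F\iff gF\subset D'.$$
The first equivalence follows from (H3), and the second from the description of the chambers. Every chamber either lies in $D'$ or misses it, so $\overline{D'}=\bigcup_{g\in G_a}g\overline F$. Being open and convex, $D'$ is the interior of its closure. Thus $D'=D$. ∎

## 4. The proviso in conclusion 3 is necessary

This section is not used in the proof above. The simplest configuration to which it applies is $G=\{\operatorname{diag}(\pm1,\pm1)\}$ with $a=(1,0)$.

**Proposition.** *Let $G$, $F$, $a$ be as in Section 1, and suppose $Ga\subset\eta^\perp$ for some root $\eta$. There is a potential with zero set $Ga$ that satisfies (H1)–(H3) and is $Q$-monotone with $Q(y)=|y-a|$, such that every bounded entire solution takes all its values in $\eta^\perp$.*

An equivariant solution satisfying conclusion 1 is bounded, and $F\cap\eta^\perp=\varnothing$. So for this potential no such solution satisfies $u(F)\subset F$.

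*Proof.* Let $P$ be the orthogonal projection onto $(\operatorname{span}Ga)^\perp$. It commutes with $G$, and $P\eta=\eta$. By (H3), $a$ is the only point of $Ga$ in $\overline D$. Choose $\varepsilon>0$ so that the balls $B_\varepsilon(b)$, $b\in Ga$, are disjoint, and those with $b\ne a$ miss $D$. Put
$$W(y)=1-\sum_{b\in Ga}\Big(1-\frac{|y-b|^2}{\varepsilon^2}\Big)_+^3+|Py|^2 .$$
This function is $C^2$, nonnegative and $G$-invariant. It vanishes exactly on $Ga$, where its Hessian is $6\varepsilon^{-2}I+2P$. It equals $1+|Py|^2$ for $|y|\ge M:=|a|+\varepsilon$. So (H1)–(H3) hold.

We have
$$\nabla W(y)=\sum_{b\in Ga}c_b(y)(y-b)+2Py,$$
where $c_b\ge0$ vanishes outside $B_\varepsilon(b)$. For $y\in D$ this gives
$$(y-a)\cdot\nabla W(y)=c_a(y)|y-a|^2+2|Py|^2\ge0,$$
which is $Q$-monotonicity.

Let $u$ be a bounded entire solution and $\zeta=u\cdot\eta$. Then $\Delta\zeta=\big(2+\sum_bc_b(u)\big)\zeta$, so $\Delta(\zeta^2)\ge4\zeta^2$. For $\tau>0$, the function $\zeta^2-\tau|x|^2$ attains its maximum, and at a maximum point $4\zeta^2\le2n\tau$. Hence $\zeta(x)^2\le\tau|x|^2+n\tau/2$ for all $x$. Letting $\tau\to0$ gives $\zeta\equiv0$. ∎
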